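\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\uncut}{uncut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\cov}{cov}

\title{\bf Steiner Multicut Is Harder than Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Steiner Multicut one must delete a cheapest set of edges from an undirected graph so that none of $g$ given groups of vertices stays inside one component. For this problem and its generalization Requirement Cut, the best known approximation ratio is $O(\log n\log g)$ and the best known hardness is the logarithmic one inherited from Set Cover. It has been open whether a single logarithm is achievable. We show that it is not, unless $\mathrm{P}=\mathrm{NP}$. The proof is a reduction that multiplies the hardness of Set Cover by that of Min-UnCut, combined with the recent theorem that Min-UnCut has no constant-factor approximation.

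Let $N=n+g$. The same reduction shows that a ratio of $\log^{3/2-\eps}N$ would break the $O(\sqrt{\log n})$ barrier for estimating Min-UnCut in quasi-polynomial time. We attain the exponent $3/2$ for groups of polylogarithmic size. We also prove that Minimum-Ratio Steiner Cut, the version of Sparsest Cut with demands on groups, is hard to approximate within $\log^{1/2-\eps}N$ unless NP has quasi-polynomial time algorithms.
\end{abstract}

\section{Introduction}

Most cut problems ask to separate pairs of vertices. In their \emph{Steiner} versions each pair is replaced by a set of vertices, called a \emph{group}, which counts as separated once it is no longer in one piece. The basic example is \emph{Steiner Multicut}, due to Klein, Plotkin, Rao and Tardos~\cite{KPRT97}. The input is an undirected graph $G=(V,E)$ with nonnegative edge costs and groups $X_1,\dots,X_g\subseteq V$. The goal is to delete edges of least total cost so that every group meets at least two components. In \emph{Requirement Cut}, due to Nagarajan and Ravi~\cite{NR10}, the group $X_i$ must meet at least $r_i\le|X_i|$ components. This problem also contains Multicut, Multiway Cut and $k$-Cut. Throughout, $N=|V|+g$ is the \emph{size} of an instance, $\delta(S)$ is the cost of the edges with exactly one end in $S$, and $\log$ has base two.

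For groups of size at most $t$, Klein et al.~\cite{KPRT97} approximated Steiner Multicut within $O(\log^3(gt))$. Following~\cite{NR10}, Gupta, Nagarajan and Ravi~\cite{GNR10} approximated Requirement Cut within $O(\log g)$ on trees and $O(\log n\log g)$ on $n$-vertex graphs. The bound for trees is optimal, since Steiner Multicut on a star already contains Set Cover~\cite{NR10}. To our knowledge, no stronger hardness was known on general graphs. Multicut itself has a logarithmic approximation~\cite{GVY96}, so one could hope that the second logarithm is only the price of embedding the graph into a tree. Mallek and Simonov~\cite{MS25} discuss the search for such a ``single log'' algorithm and obtain one for some sparse graph classes. We show that there is none for general graphs.

A companion problem is \emph{Minimum-Ratio Steiner Cut}~\cite{KPRT97}. Here each group has a nonnegative demand. A set $S$ \emph{splits} a group if it contains some but not all of its vertices, and $\dem(S)$ is the total demand of the groups it splits. The goal is to minimize $\delta(S)/\dem(S)$ over sets with $\dem(S)>0$. An $O(\log n)$-approximation follows from R\"acke's decomposition trees~\cite{Rac08}. With groups of size two this is Sparsest Cut. The hardness inherited from that case excludes every constant factor, first under the Unique Games Conjecture~\cite{CKKRS06,KV15} and recently under $\mathrm{P}\ne\mathrm{NP}$~\cite{OAI26b}.

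\subsection{Main Results}

By an approximation algorithm we mean a polynomial-time algorithm that outputs a solution. Our reductions are deterministic, and they call the algorithm several times and inspect its output. We state the hardness results for deterministic algorithms. They extend to randomized algorithms under the corresponding randomized assumptions.

\begin{theorem}\label{thm:main}
Unless $\mathrm{P}=\mathrm{NP}$, Steiner Multicut has no $O(\log N)$-approximation algorithm, even when all groups share a vertex.
\end{theorem}

In particular, neither Steiner Multicut nor Requirement Cut can be approximated within $O(\log n+\log g)$. The proof uses the \emph{Min-UnCut} problem, which asks for the least number $\uncut(H)$ of monochromatic edges in a two-coloring of a graph $H$. Specifically, it uses the NP-hardness of approximating this number within any constant, from a recent preprint~\cite{OAI26a}. That hardness was known earlier under the Unique Games Conjecture~\cite{KKMO07}. None of our other theorems depends on it.

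\begin{theorem}\label{thm:transfer}
Suppose Steiner Multicut has an $O(\log^{1+a}N)$-approximation algorithm for a constant $a>0$. Then $\uncut(H)$ can be estimated on $n$-vertex graphs within a factor of $O((\log n\log\log n)^a)$ in time $n^{O(\log\log n)}$.
\end{theorem}

The best known ratio for Min-UnCut is $O(\sqrt{\log n})$~\cite{ACMM05}. Thus any exponent below $3/2$ for Steiner Multicut would give a better estimate in quasi-polynomial time. For the ratio problem we obtain a power of the logarithm from a standard complexity assumption.

\begin{theorem}\label{thm:ratio}
For every constant $\eps>0$, Minimum-Ratio Steiner Cut has no $O(\log^{1/2-\eps}N)$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.
\end{theorem}

\subsection{Additional Results}

\paragraph{Small groups.}
Schwartz and Sharoni~\cite{SS20} gave an algorithm for Requirement Cut that replaces the embedding loss by roughly $\sqrt{\log n}$, at the price of a factor linear in the group size. We reduce that factor to a polylogarithmic one.

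\begin{theorem}\label{thm:alg}
Requirement Cut with groups of size at most $t$ has a randomized approximation algorithm with ratio $O(\log(gt)\sqrt{\log n}\,\log^3 t)$.
\end{theorem}

For groups of polylogarithmic size the ratio is $\log^{3/2+o(1)}N$. The barrier of Theorem~\ref{thm:transfer} applies to such instances as well (Remark~\ref{rem:small}). For arbitrary groups we do not determine the best ratio, and the upper bound remains $O(\log^2N)$.

\subsection{Techniques}

The reduction of~\cite{NR10} from Set Cover builds a star with one edge per set. We replace each edge by a rooted gadget whose vertices are arranged in \emph{clouds}. The gadget is a small Cartesian power of the double cover of a Min-UnCut instance. A good coloring lets us cheaply detach one vertex of \emph{every} cloud from the root. A group consists of the root and one cloud from each gadget whose set contains a given element. In any feasible solution, the fractions of clouds that are hit in the gadgets can be rounded to a set cover with no logarithmic loss. Hence the two gaps multiply, provided that hitting a $p$ fraction of the clouds costs $p$ times a large price, however small $p$ is.

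This last condition does not follow from a gap for Min-UnCut. A graph that is far from bipartite may contain small pieces that are nearly bipartite. We therefore make the reduction adaptive. Whenever the algorithm's solution exploits such a piece, we extract the piece, halve the weights of its vertices, and ask again. If this keeps happening, the pieces cover every vertex many times, and taking them in random order gives a good coloring of the whole graph. This combination of multiplicative-weight covering and random ordering is taken from the min-max partitioning algorithm of Bansal et al.~\cite{BFK11}. The ordering step is also close to the rounding of Kleinberg and Tardos~\cite{KT02}.

Theorem~\ref{thm:ratio} needs a different gadget. The minimum $\src$--$\snk$ cuts of an undirected graph are the closed sets of a directed graph~\cite{PQ80}, so they can express the implications of a projection game. The cost of the minimum cut itself is an additive term that hides the gap. We amortize this term by substituting the gadget into its own edges, so that one cut collects demand at many levels. Recursive edge replacement was used for Sparsest Cut by Lee and Raghavendra~\cite{LR10} and by Gupta, Talwar and Witmer~\cite{GTW13}, and for the hardness of robust network design in~\cite{ABL21}. The exponent $1/2$ comes from the nearly optimal projection games of Minzer and Zheng~\cite{MZ24}.

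\paragraph{Organization.}
Section~\ref{sec:multicut} proves Theorems~\ref{thm:main} and~\ref{thm:transfer}. Section~\ref{sec:ratio} proves Theorem~\ref{thm:ratio}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. The three sections are independent of each other.

\section{Hardness of Steiner Multicut}\label{sec:multicut}

In this section $H$ is an unweighted graph on a set $U$ of $n\ge2$ vertices. Theorems~\ref{thm:main} and~\ref{thm:transfer} follow from one reduction.

\begin{theorem}[Reduction]\label{thm:red}
There is an absolute constant $c>0$ with the following property. Let $\calA$ be a polynomial-time algorithm that outputs feasible Steiner multicuts. There is a procedure that, given $H$ and integers $1\le b\le n^2$ and $\ell\ge1$, runs in time $n^{O(\ell)}$ and calls $\calA$ only on instances of size at most $n^{\ell/c}$ whose groups share a vertex. Moreover:
\begin{enumerate}
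\item If the procedure accepts, then $\uncut(H)\le 3\cdot2^\ell b$.
\item If $\uncut(H)\le b$ and $\calA$ has ratio at most $c\,2^\ell\ell\log n$ on these instances, then it accepts.
\end{enumerate}
\end{theorem}

We use three known results. The first is needed only for Theorem~\ref{thm:main}.

\begin{theorem}[\cite{OAI26a}]\label{thm:uncut}
For every fixed integer $K\ge 2$, given a graph $H$ and an integer $b\ge1$, it is NP-hard to distinguish $\uncut(H)\le b$ from $\uncut(H)>Kb$.
\end{theorem}

\begin{theorem}[\cite{RS97}; see also \cite{DS14}]\label{thm:sc}
There is a constant $c_0>0$ such that, given a Boolean formula $\varphi$ and an integer $P\ge\max\{|\varphi|,2\}$, one can construct in time $P^{O(1)}$ a feasible Set Cover instance and an integer $\kappa\ge1$ with the following property. If $\varphi$ is satisfiable, some cover has at most $\kappa$ sets. Otherwise every cover has at least $c_0\kappa\log P+1$ sets.
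\end{theorem}

This is the usual logarithmic gap, applied to the formula padded to length $P$.

\begin{theorem}[\cite{LLSZ97}]\label{thm:llsz}
Given integers $q,m$ and $\theta\in(0,1)$, one can construct in time $\mathrm{poly}(qm/\theta)$ a subset of $[q]^m$ that meets every product set $R_1\times\dots\times R_m\subseteq[q]^m$ of size at least $\theta q^m$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:transfer} from Theorem~\ref{thm:red}]
Suppose $\calA$ has ratio $\gamma\log^{1+a}N$ for constants $\gamma>0$ and $a\ge0$. Since $\log N\le(\ell/c)\log n$, the hypothesis on $\calA$ in Theorem~\ref{thm:red} holds whenever
\[
2^\ell\ \ge\ \gamma c^{-2-a}(\ell\log n)^a .
\]
Take the least such $\ell\ge1$. If $a=0$, then $\ell$ is a constant. The procedure then solves the problem of Theorem~\ref{thm:uncut} with $K=3\cdot2^\ell$ in polynomial time, the case $b>n^2$ being trivial.

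If $a>0$, then $\ell=O(\log\log n)$ and $2^\ell=O((\log n\log\log n)^a)$. Output zero if $H$ is bipartite. Otherwise the least accepted $b$ satisfies $b\le\uncut(H)\le3\cdot2^\ell b$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:red}. Put $L=2^\ell b$.

\subsection{Covering by Partial Colorings}\label{sec:cover}

The \emph{double cover} $\tilde H$ has vertex set $\tilde U=U\times\{\pm1\}$. For each edge $uv$ of $H$ and each $a\in\{\pm1\}$, it has a unit-cost edge between $(u,a)$ and $(v,-a)$. An optimal coloring $\sigma^*:U\to\{\pm1\}$ gives a set $A^*=\{(u,\sigma^*(u)):u\in U\}$ with $\delta_{\tilde H}(A^*)=2\uncut(H)$.

Conversely, any $A\subseteq\tilde U$ gives a partial coloring $x_A(u)=\mathbf 1_A(u,1)-\mathbf 1_A(u,-1)$. Let $\supp A=\{u:x_A(u)\ne0\}$. We have
\[
x_A(u)+x_A(v)=\bigl(\mathbf 1_A(u,1)-\mathbf 1_A(v,-1)\bigr)+\bigl(\mathbf 1_A(v,1)-\mathbf 1_A(u,-1)\bigr),
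\]
and therefore
\begin{equation}\label{eq:partial}
\sum_{uv\in E(H)}|x_A(u)+x_A(v)|\ \le\ \delta_{\tilde H}(A).
\end{equation}

\begin{definition}
Let $y$ be a probability distribution on $U$. A set $A\subseteq\tilde U$ is \emph{$y$-cheap} if $\delta_{\tilde H}(A)<L\cdot y(\supp A)$.
\end{definition}

Cheapness is a vertex-weighted form of having small bipartiteness ratio~\cite{Tre12}. Let $R=\lceil\log n\rceil$. Given a list of subsets of $\tilde U$, let $\nu(u)$ count those whose support contains $u$, and define
\begin{equation}\label{eq:weights}
z(u)=\begin{cases}2^{R-\nu(u)}&\text{if }\nu(u)<R,\\0&\text{otherwise,}\end{cases}
\qquad Z=\sum_{u\in U} z(u),\qquad y=z/Z\ \text{ if }Z>0.
\end{equation}
The weights $z(u)$ are integers, and $Z\le n2^R\le2n^2$.

\begin{lemma}\label{lem:cover}
Let $A_1,\dots,A_s$ be such that each $A_i$ is $y_i$-cheap, where $y_i$ is the distribution~\eqref{eq:weights} for the list $A_1,\dots,A_{i-1}$. Then $s\le nR$. If $Z=0$ for the whole list, then $\uncut(H)\le3L$.
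\end{lemma}

\begin{proof}
Put $\mu_i=y_i(\supp A_i)$. Cheapness forces $\mu_i>0$, so $A_i$ increases some counter that was below $R$. Hence $s\le nR$.

Let $Z_i$ be the total weight just before $A_i$ is added. Then $Z_{i+1}\le(1-\mu_i/2)Z_i$, while $Z_1\le2^{2R}$ and $Z_s\ge2$. Consequently
\[
\sum_{i=1}^s\mu_i\ \le\ 1+2\ln(Z_1/Z_s)\ \le\ 1+(4R-2)\ln2\ \le\ 3R,
\]
and so $\sum_i\delta_{\tilde H}(A_i)\le3RL$.

If $Z=0$ at the end, every vertex lies in at least $R$ supports. Order the list uniformly at random, and color $u$ by $x_A(u)$ for the first set $A$ whose support contains $u$. Fix an edge $uv$. The first set whose support meets $\{u,v\}$ is uniform among at least $R$ candidates. If it satisfies $x_A(u)+x_A(v)=0$, then it colors both ends, with opposite colors. So $uv$ is monochromatic with probability at most $\frac1R\sum_i|x_{A_i}(u)+x_{A_i}(v)|$. By~\eqref{eq:partial}, the expected number of monochromatic edges is at most $3L$.
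\end{proof}

\subsection{The Rooted Gadget}

Fix a distribution $y$ of the form~\eqref{eq:weights}. The graph $\Gamma_y$ has a root $o$ and a vertex for every tuple $((u_1,a_1),\dots,(u_\ell,a_\ell))\in\tilde U^\ell$. Write $\bu=(u_1,\dots,u_\ell)$ and $y(\bu)=\prod_iy(u_i)$. There are two kinds of edges.
\begin{itemize}
\item Every tuple is joined to $o$ by an edge of cost $b\cdot y(\bu)$.
\item Two tuples that differ only in coordinate $j$, and whose $j$-th coordinates are adjacent in $\tilde H$, are joined by an edge of cost $\frac1\ell\prod_{i\ne j}y(u_i)$.
\end{itemize}
The \emph{cloud} $C_\bu$ consists of the $2^\ell$ tuples with a given $\bu$. For $T\subseteq\tilde U^\ell$, let $p(T)$ be the sum of $y(\bu)$ over all clouds $C_\bu$ that meet $T$. A \emph{slice} of $T$ is obtained by fixing all coordinates but one. It is the set of values in $\tilde U$ of the remaining coordinate for which the tuple lies in $T$.

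\begin{lemma}\label{lem:gadget}
(i) If $\uncut(H)\le b$, then some $T^*\subseteq\tilde U^\ell$ meets every cloud and has $\delta(T^*)\le3b$.

(ii) If no slice of $T\subseteq\tilde U^\ell$ is $y$-cheap, then $\delta(T)\ge L\cdot p(T)$.
\end{lemma}

\begin{proof}
(i) The set $T^*=(A^*)^\ell$ has exactly one vertex in each cloud, so its root edges cost $b$ in total. For each $j$, the edges in direction $j$ that leave $T^*$ cost $\delta_{\tilde H}(A^*)/\ell\le2b/\ell$.

(ii) Identify each cloud with the hypercube $\{\pm1\}^\ell$. Let $\partial(\bu)$ be the number of hypercube edges of $C_\bu$ with exactly one end in $T$. (These are not edges of $\Gamma_y$.) A slice $A$ in direction $j$ contributes to $\delta(T)$ the amount
\[
\frac1\ell\prod_{i\ne j}y(u_i)\cdot\delta_{\tilde H}(A)\ \ge\ \frac L\ell\sum_{u_j\in\supp A}y(\bu).
\]
Choosing a direction, values for the other coordinates, and a vertex $u_j$ in the support of the resulting slice is the same as choosing a hypercube edge with exactly one end in $T$. Summing, and adding the root edges, we get
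\[
\delta(T)\ \ge\ \sum_{\bu}y(\bu)\Bigl(\frac L\ell\,\partial(\bu)+b\,|T\cap C_\bu|\Bigr).
\]
Suppose $T$ meets $C_\bu$. If $C_\bu\subseteq T$, the second term in the bracket is $2^\ell b=L$. Otherwise $\partial(\bu)\ge\ell$, because the hypercube is $\ell$-edge-connected, and the first term is at least $L$.
\end{proof}

\subsection{Composition with Set Cover}

By the Cook--Levin theorem we can write a formula $\varphi$ of length at most $n^{c_1}$ that is satisfiable exactly when $\uncut(H)\le b$. Here $c_1\ge1$ is an absolute integer constant. Apply Theorem~\ref{thm:sc} with $P=n^{c_1\ell}$. We obtain an integer $\kappa$ and sets $S_1,\dots,S_m$ over a universe of $M$ elements. Let $\kappa^*$ be the size of a smallest cover.

\paragraph{Construction.}
The graph of the instance $\mathcal I_y$ consists of $m$ copies of $\Gamma_y$ with their roots identified. Since $y=z/Z$ with $z$ integral, there is a map $\phi:[Z^\ell]\to U^\ell$ under which each $\bu$ has exactly $y(\bu)Z^\ell$ preimages. Let $\mathcal H\subseteq[Z^\ell]^m$ be given by Theorem~\ref{thm:llsz} with $\theta=1/(2M)$. For each element $e$ and each $\xi\in\mathcal H$, create the group
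\[
X_{e,\xi}=\{o\}\cup\bigcup_{i:\,e\in S_i}\bigl(\text{the cloud $C_{\phi(\xi_i)}$ of copy $i$}\bigr).
\]
The instance has size $n^{O(\ell)}$ and is built in time $n^{O(\ell)}$, with absolute constants in the exponents.

For a feasible solution $F$, let $T_i\subseteq\tilde U^\ell$ be the set of vertices of copy $i$ that $F$ disconnects from $o$.

\begin{lemma}\label{lem:compose}
(i) If $\uncut(H)\le b$, then $\mathcal I_y$ has a solution of cost at most $3b\kappa$.

(ii) If $F$ is feasible and no $T_i$ has a $y$-cheap slice, then $F$ costs at least $L(\kappa^*-1)$.
\end{lemma}

\begin{proof}
(i) The formula $\varphi$ is satisfiable, so some cover has at most $\kappa$ sets. In each corresponding copy, delete the edges leaving the set $T^*$ of Lemma~\ref{lem:gadget}. Every group contains $o$ and a whole cloud of one of these copies, so it is separated.

(ii) Put $p_i=p(T_i)$. All edges leaving $T_i$ belong to $F$, and different copies share no edges. By Lemma~\ref{lem:gadget}, $F$ costs at least $L\sum_ip_i$.

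Fix an element $e$. Consider the points $\xi\in[Z^\ell]^m$ such that $C_{\phi(\xi_i)}\cap T_i=\emptyset$ for every $i$ with $e\in S_i$. They form a product set of density $\prod_{i:\,e\in S_i}(1-p_i)$. No such point lies in $\mathcal H$, since its group would be contained in the component of $o$. So this density is less than $1/(2M)$.

Now choose each $S_i$ independently with probability $p_i$. The expected number of uncovered elements is less than $1/2$. Adding one set for each of them gives a cover, so $\kappa^*\le\sum_ip_i+1$.
\end{proof}

\subsection{The Procedure}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Testing Min-UnCut with an algorithm for Steiner Multicut}\label{alg:test}
Build the Set Cover instance, and start with an empty list.\;
\While{the total weight $Z$ in~\eqref{eq:weights} is positive}{
 Let $y=z/Z$, and run $\calA$ on $\mathcal I_y$ to get a solution $F$.\;
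 \eIf{some $T_i$ has a $y$-cheap slice}{Append one such slice to the list.\;}
 {Stop. Accept if $F$ costs less than $c_0L\kappa\log P$, and reject otherwise.\;}
}
Accept.\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We use Algorithm~\ref{alg:test}. By Lemma~\ref{lem:cover} it has at most $nR+1$ iterations, and each examines $n^{O(\ell)}$ slices. Choose $c<c_0/3$ small enough that every $\mathcal I_y$ has size at most $n^{\ell/c}$.

If the procedure accepts in its last line, then $\uncut(H)\le3L$ by Lemma~\ref{lem:cover}. If it accepts inside the loop, Lemma~\ref{lem:compose}(ii) gives $\kappa^*<c_0\kappa\log P+1$. Then $\varphi$ is satisfiable, so $\uncut(H)\le b$. This proves the first assertion.

Under the hypotheses of the second assertion, Lemma~\ref{lem:compose}(i) shows that every solution $F$ returned by $\calA$ costs at most
\[
c\,2^\ell\ell\log n\cdot3b\kappa\ \le\ 3cL\kappa\log P\ <\ c_0L\kappa\log P .
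\]
So the procedure never rejects.
\end{proof}

\begin{remark}\label{rem:small}
\normalfont If every element lies in at most $f$ sets, our groups have size at most $2^\ell f+1$. The Set Cover reduction of Lund and Yannakakis~\cite{LY94}, used with parallel repetition~\cite{Raz98}, has size $P^{O(\log\log P)}$, gap $\Omega(\log P)$ and $f=\mathrm{polylog}\,P$. We may use it in place of Theorem~\ref{thm:sc}, which costs an extra factor of $O(\log\log P)$ in $\log N$. Thus a ratio of $O(\log^{1+a}N)$ for groups of polylogarithmic size already gives a $(\log n)^{a+o(1)}$ estimate of $\uncut(H)$ in quasi-polynomial time.
\end{remark}

\section{Hardness of Minimum-Ratio Steiner Cut}\label{sec:ratio}

A \emph{projection game} consists of a bipartite graph, a probability distribution on its edges, and a map $\pi_e:\Sigma_1\to\Sigma_2$ for each edge $e=(u,v)$. Its \emph{value} is the largest probability, over labelings of the left vertices by $\Sigma_1$ and of the right vertices by $\Sigma_2$, that $\pi_e$ sends the label of $u$ to the label of $v$.

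\begin{theorem}[\cite{MZ24}]\label{thm:mz}
For all $\eta,\tau>0$ there are arbitrarily large integers $Q$ for which it is NP-hard to distinguish projection games with $|\Sigma_1|,|\Sigma_2|\le Q$ and value at least $1-\tau$ (\emph{yes}-instances) from those with value at most $Q^{-1+\eta}$ (\emph{no}-instances).
\end{theorem}

We may assume $\eps<1/2$. Put $\eta=\eps/3$, $D=\lceil4/\eta\rceil$ and $\tau=1/(4D)$. Fix $Q$ so large that, with $W=\lfloor Q^{1-3\eta}\rfloor$,
\begin{equation}\label{eq:param}
DQ^{-\eta}+Q^{-\eta/2}+Q^{-1}\le\tfrac14,\qquad W\ge2Q^{1-4\eta},\qquad DW\le Q .
\end{equation}
In this section $n$ is the description length of the game, and $O(\cdot)$ may depend on $\eps$. By duplicating labels we assume $|\Sigma_1|=Q$.

\subsection{From Games to Coverage}

An \emph{item} is a pair $(v,a)$ of a right vertex and a label in $\Sigma_2$. Its weight $w(v,a)$ is the probability that a random edge ends at $v$. Let $I$ be the set of items.

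A \emph{clause} is a sequence of $D$ edges $e_i=(u,v_i)$ at a common left vertex. Let $y_0$ be the distribution on clauses obtained by drawing $u$ from its marginal and then drawing $D$ independent edges conditioned on $u$. A clause has $Q$ \emph{terms}, one for each $\alpha\in\Sigma_1$. The term for $\alpha$ is the list of the $D$ items $(v_i,\pi_{e_i}(\alpha))$. A set $B\subseteq I$ \emph{covers} a clause if it contains all items of one of its terms. For clause weights $y$, let $\cov_y(B)$ be the total weight of the covered clauses.

\begin{lemma}\label{lem:game}
In a yes-instance, some $B^*\subseteq I$ has $w(B^*)=1$ and $\cov_{y_0}(B^*)\ge3/4$. In a no-instance, every $B\subseteq I$ with $w(B)\le W$ has $\cov_{y_0}(B)\le1/4$.
\end{lemma}

\begin{proof}
In a yes-instance, let $B^*$ consist of the right vertices with their optimal labels. All edges of a random clause are satisfied with probability at least $1-D\tau=3/4$.

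In a no-instance, put $B_v=\{a:(v,a)\in B\}$, so that $w(B)=\E_v|B_v|$. By Markov's inequality, $|B_v|>Q^{1-2\eta}$ with probability at most $Q^{-\eta}$. Empty all such lists. This lowers the coverage by at most $DQ^{-\eta}$.

Let $p(u)=\max_\alpha\Pr_{e=(u,v)}[\pi_e(\alpha)\in B_v\mid u]$. Label each $u$ by a maximizer, and each $v$ by a random member of $B_v$ if there is one. The expected value of this labeling is at least $\E[p(u)]/Q^{1-2\eta}$, so $\E[p(u)]\le Q^{-\eta}$. Hence $p(u)\le Q^{-\eta/2}$ except with probability $Q^{-\eta/2}$. For such $u$, a random clause at $u$ is covered with probability at most $Q\,p(u)^D\le Q^{-1}$. The claim follows from~\eqref{eq:param}.
\end{proof}

From now on, $y$ is obtained from $y_0$ by setting the weights of some clauses to zero, without renormalizing. Call $B\subseteq I$ \emph{efficient} if $\cov_y(B)>w(B)/W$.

\paragraph{Products.}
Let $k\ge1$. In the $k$-th power of this system, items and clauses are $k$-tuples of the original ones, and their weights are the products of the original weights. The terms of $(c_1,\dots,c_k)$ are the Cartesian products of one term of each $c_j$. Thus a clause has $Q^k$ terms, each a list of $D^k$ items. We keep the symbols $w$, $y$ and $\cov_y$.

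\begin{lemma}\label{lem:product}
Given $B\subseteq I^k$ with $\cov_y(B)>w(B)/W^k$, one can find an efficient subset of $I$ in time $n^{O(k)}$.
\end{lemma}

\begin{proof}
Put $B_0=B$. For $j=1,\dots,k$, let $B_j$ consist of the tuples $(c_1,\dots,c_j,i_{j+1},\dots,i_k)$ of $j$ clauses and $k-j$ items such that $c_j$ is covered by the slice
\[
\{i\in I:(c_1,\dots,c_{j-1},i,i_{j+1},\dots,i_k)\in B_{j-1}\}.
\]
Let $m_j$ be the total product weight of $B_j$. Then $m_0=w(B)$. If $B$ contains a term $t_1\times\dots\times t_k$ of $(c_1,\dots,c_k)$, then by induction $B_j$ contains $\{(c_1,\dots,c_j)\}\times t_{j+1}\times\dots\times t_k$. Hence $m_k\ge\cov_y(B)$.

If no slice were efficient, summing over the slices would give $m_j\le m_{j-1}/W$ for every $j$, contrary to the hypothesis. There are $n^{O(k)}$ slices, and we test them all.
\end{proof}

\subsection{The Two-Terminal Gadget}

Put $K=(QD)^k$ and $h=KW^k$. The gadget $\Gamma$ has terminals $\src$ and $\snk$, a vertex for each item of $I^k$, and a separate vertex for each term of each product clause. Parallel edges are allowed.
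\begin{itemize}
\item For each product clause $c$, each of its terms, and each of the $D^k$ entries of that term, add a \emph{path} of three new edges, from $\src$ to the item, on to the term, and on to $\snk$. Each of these edges costs $y(c)/K$, which we call the cost of the path.
\item Add one more path, a single edge $\src\snk$ of cost $1-\sum_cy(c)$. The costs of the paths now sum to one.
\item Join each item $i\in I^k$ to $\snk$ by an edge of cost $w(i)/h$.
\end{itemize}
Each product clause $c$ gives a group of demand $y(c)$, consisting of $\snk$ and the terms of $c$. For a vertex set $T$, let $\chi(T)=1$ if $T$ contains exactly one terminal, and $\chi(T)=0$ otherwise.

\begin{lemma}\label{lem:st}
(i) If some $B^*\subseteq I$ has $w(B^*)=1$ and $\cov_y(B^*)\ge1/2$, then some $T^*$ has $\chi(T^*)=1$, $\delta(T^*)=1+1/h$ and $\dem(T^*)\ge2^{-k}$.

(ii) Given $T$ with $\dem(T)>K(\delta(T)-\chi(T))$, one can find an efficient set in time $n^{O(k)}$.
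\end{lemma}

\begin{proof}
(i) Let $T^*$ consist of $\src$, the items of $(B^*)^k$, and the terms all of whose items lie in $(B^*)^k$. Every path crosses the cut exactly once, and the edges from items to $\snk$ add $1/h$. The groups that are split are those of the covered clauses, and their demand is $\cov_y(B^*)^k\ge 2^{-k}$.

(ii) All three quantities are unchanged by complementing $T$, so assume $\snk\notin T$. Let $B=T\cap I^k$. Call a path \emph{bad} if its term is in $T$ and its item is not, and let $\beta$ be the total cost of the bad paths. Every path crosses the cut at least $\chi(T)$ times, and a bad path crosses it $\chi(T)+2$ times. Therefore
\[
K(\delta(T)-\chi(T))\ \ge\ 2K\beta+Kw(B)/h\ \ge\ K\beta+w(B)/W^k .
\]
If the group of $c$ is split, then some term of $c$ lies in $T$. Either $B$ covers $c$, or that term lies on a bad path of cost $y(c)/K$. So $\dem(T)\le\cov_y(B)+K\beta$. The hypothesis now gives $\cov_y(B)>w(B)/W^k$, and Lemma~\ref{lem:product} applies.
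\end{proof}

\subsection{Recursion}

Let $G_0$ be a single edge of cost one. For $j=1,\dots,h$, obtain $G_j$ from $G_{j-1}$ by replacing every edge $e$ with a fresh copy of $\Gamma$ whose terminals are the ends of $e$. All costs and demands in this copy are multiplied by the cost $c_e$ of $e$. The instance $\mathcal J_y$ consists of the graph $G_h$ and the groups of all copies from all $h$ levels. Its size and its construction time are $n^{O(kh)}$.

\begin{lemma}\label{lem:rec}
(i) Under the hypothesis of Lemma~\ref{lem:st}(i), $\mathcal J_y$ has a cut of ratio at most $\frac3K(2/W)^k$.

(ii) Given a cut of ratio less than $1/K$, one can find an efficient set in time $n^{O(kh)}$.
\end{lemma}

\begin{proof}
Let $S\subseteq V(G_h)$. Write $\delta_j$ for the cost of the cut that $S$ induces in $G_j$, and $\dem_j$ for the demand that it splits at level $j$. For an edge $e$ of $G_{j-1}$, let $S_e$ be the trace of $S$ on the copy replacing $e$, viewed as a vertex set of $\Gamma$. With sums over the edges of $G_{j-1}$,
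\begin{equation}\label{eq:levels}
\delta_{j-1}=\sum_ec_e\,\chi(S_e),\qquad \delta_j=\sum_ec_e\,\delta(S_e),\qquad \dem_j=\sum_ec_e\dem(S_e).
\end{equation}

(i) Start with one end of $G_0$ and extend $S$ level by level. On an edge that is cut, use $T^*$ or its complement, whichever agrees with the ends. On any other edge, put the whole copy on the side of the ends. By~\eqref{eq:levels}, $\delta_j=(1+1/h)^j$ and $\dem_j\ge2^{-k}\delta_{j-1}\ge2^{-k}$. The ratio is at most $3\cdot2^k/h$.

(ii) The hypothesis gives
\[
\sum_{j=1}^h\dem_j\ >\ K\delta_h\ \ge\ K\sum_{j=1}^h(\delta_j-\delta_{j-1}).
\]
By~\eqref{eq:levels}, some copy satisfies $\dem(S_e)>K(\delta(S_e)-\chi(S_e))$. Apply Lemma~\ref{lem:st}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $\calA$ have ratio $O(\log^{1/2-\eps}N)$, and assume $n$ is large. Let $k$ be the least integer with $Q^{\eta k}\ge\log n$. By~\eqref{eq:param}, $h\le Q^{2k}=\mathrm{polylog}\,n$, and the size $N$ of $\mathcal J_y$ satisfies
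\[
\log N=O(kh\log n)\le Q^{(2+2\eta)k}.
\]
Since $(2+2\eta)(\frac12-\eps)\le1-5\eta$, the ratio of $\calA$ on $\mathcal J_y$ is at most
\begin{equation}\label{eq:gap}
O\bigl(Q^{(1-5\eta)k}\bigr)\ <\ \tfrac13Q^{(1-4\eta)k}\ \le\ \tfrac13(W/2)^k .
\end{equation}

Start with $y=y_0$ and repeat the following. Run $\calA$ on $\mathcal J_y$, and reject if its cut has ratio at least $1/K$. Otherwise find an efficient set by Lemma~\ref{lem:rec}(ii), and set to zero the weights of all clauses it covers. Accept as soon as the total weight removed exceeds $1/4$. Every round removes a clause of positive weight, so there are $n^{O(1)}$ rounds and the running time is $2^{\mathrm{polylog}\,n}$.

In a yes-instance, the set $B^*$ of Lemma~\ref{lem:game} has $\cov_y(B^*)\ge1/2$ at the start of every round. By Lemma~\ref{lem:rec}(i) and~\eqref{eq:gap}, we never reject.

Conversely, suppose we accept after removing total weight $\omega\in(1/4,1]$. Each efficient set found has $w$-weight less than $W$ times the clause weight that it removed. Their union $B$ therefore has $w(B)\le W\omega\le W$, while $\cov_{y_0}(B)\ge\omega>1/4$. By Lemma~\ref{lem:game}, the game is not a no-instance. Thus we have solved the problem of Theorem~\ref{thm:mz} in quasi-polynomial time.
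\end{proof}

\section{An Approximation Algorithm for Small Groups}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. Here $n=|V|$, and we may assume $t\ge2$.

\paragraph{SDP Relaxation.}
We add a semidefinite constraint to the linear program of~\cite{NR10}. Choose a vector $\bar v$ for each vertex and write $d(u,v)=\|\bar u-\bar v\|^2$. Minimize $\sum_{uv\in E}c_{uv}\,d(u,v)$, where $c$ denotes the edge costs, subject to three conditions: $d$ satisfies the triangle inequality, $d\le1$, and every spanning tree of the complete graph on $X_i$ has length at least $r_i-1$.

A feasible cut gives a solution of no greater cost, by assigning orthogonal vectors of squared length $1/2$ to its components. The tree constraints can be separated by computing minimum spanning trees. As usual we ignore the arbitrarily small error in solving the program.

\begin{theorem}[\cite{ARV09,CGR08,ALN08}]\label{thm:scale}
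Let $d$ be a squared Euclidean distance on $n$ points that satisfies the triangle inequality, and let $\Delta>0$. There is a map $\psi$ into Euclidean space such that $\|\psi(u)-\psi(v)\|\le d(u,v)$ for all $u,v$, and $\|\psi(u)-\psi(v)\|\ge\Delta/\Lambda$ whenever $d(u,v)\ge\Delta$. Here $\Lambda=O(\sqrt{\log n})$.
\end{theorem}

Such a map can be found by semidefinite programming. Project its image on a standard Gaussian vector, and cut the line by a randomly shifted grid of width $\Delta/(2\Lambda)$. A pair $u,v$ is separated with probability at most $2\Lambda\,d(u,v)/\Delta$. A pair with $d(u,v)\ge\Delta$ stays together with probability at most $\Pr[|\mathcal N(0,1)|\le1/2]<1/2$. Let $\mathcal P_\Delta$ be the common refinement of $q=\lceil2\log t\rceil$ independent partitions of this kind.

\paragraph{Algorithm.}
Let $J=\lceil\log(2t)\rceil$. Perform $\lceil8J\ln(4gt)\rceil$ independent rounds. In each round, for every $\Delta\in\{2^{-1},\dots,2^{-J}\}$, sample $\mathcal P_\Delta$, mark each of its cells independently with probability $\Delta$, and delete all edges that leave a marked cell.

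\paragraph{Analysis.}
At one scale of one round, the edge $uv$ is deleted with probability at most $4q\Lambda\,d(u,v)$. The expected total cost is therefore $O(\log(gt)\sqrt{\log n}\,\log^3t)$ times the optimum. To prove feasibility, define the \emph{deficiency} of a group with requirement $r$ that currently meets $m$ components as $\max\{r-m,0\}$.

\begin{lemma}
If a group has deficiency $f\ge1$ before a round, the round decreases it by at least $f/(8J)$ in expectation.
\end{lemma}

\begin{proof}
Let $\nu(\Delta)$ be the number of components of the graph on the group that joins pairs with $d(u,v)<\Delta$. This function is nonincreasing, and a minimum spanning tree of the group has length $\int_0^1(\nu(\Delta)-1)\,d\Delta\ge r-1$. Hence $\int_0^1(\nu(\Delta)-m)\,d\Delta\ge f$. The interval $[0,2^{-J}]$ contributes at most $1/2\le f/2$, and an interval $[\Delta,2\Delta]$ contributes at most $\Delta(\nu(\Delta)-m)$. So one of the $J$ scales satisfies
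\[
\Delta(\nu(\Delta)-m)\ge f/(2J).
\]

At this scale, choose $\nu(\Delta)$ members of the group at pairwise distance at least $\Delta$. They lie in distinct cells of $\mathcal P_\Delta$ with probability at least $1-\binom t2t^{-2}\ge1/2$. Condition on such a partition. In each current component that contains chosen members, set one of them aside. At least $\nu(\Delta)-m$ chosen members remain. If $Y$ of them lie in marked cells, the group meets at least $m+Y$ components after the round.

The variable $Y$ is binomial with mean at least $f/(2J)$. Since $\min\{Y,f\}\ge f(1-(1-1/f)^Y)$,
\[
\E\min\{Y,f\}\ \ge\ f\bigl(1-e^{-\E[Y]/f}\bigr)\ \ge\ f\bigl(1-e^{-1/(2J)}\bigr)\ \ge\ \frac f{4J}.
\]
Removing the conditioning loses a factor of two.
\end{proof}

The total deficiency is initially at most $gt$, so its expectation after the last round is at most $1/4$. By Markov's inequality, with probability at least $1/2$ the output is feasible and costs at most four times its expectation. This proves Theorem~\ref{thm:alg}.

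\begin{thebibliography}{CKKRS06}
\small
\bibitem[ABL21]{ABL21} Y. Al-Najjar, W. Ben-Ameur, and J. Leguay. On the approximability of robust network design. \emph{Theoret. Comput. Sci.}, 2021.
\bibitem[ACMM05]{ACMM05} A. Agarwal, M. Charikar, K. Makarychev, and Y. Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. In \emph{STOC}, 2005.
\bibitem[ALN08]{ALN08} S. Arora, J. R. Lee, and A. Naor. Euclidean distortion and the sparsest cut. \emph{J. Amer. Math. Soc.}, 2008.
\bibitem[ARV09]{ARV09} S. Arora, S. Rao, and U. Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM}, 2009.
\bibitem[BFK+11]{BFK11} N. Bansal, U. Feige, R. Krauthgamer, K. Makarychev, V. Nagarajan, J. Naor, and R. Schwartz. Min-max graph partitioning and small set expansion. In \emph{FOCS}, 2011.
\bibitem[CGR08]{CGR08} S. Chawla, A. Gupta, and H. R\"acke. Embeddings of negative-type metrics and an improved approximation to generalized sparsest cut. \emph{ACM Trans. Algorithms}, 2008.
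\bibitem[CKKRS06]{CKKRS06} S. Chawla, R. Krauthgamer, R. Kumar, Y. Rabani, and D. Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Comput. Complexity}, 2006.
\bibitem[DS14]{DS14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.
\bibitem[GNR10]{GNR10} A. Gupta, V. Nagarajan, and R. Ravi. An improved approximation algorithm for requirement cut. \emph{Oper. Res. Lett.}, 2010.
\bibitem[GTW13]{GTW13} A. Gupta, K. Talwar, and D. Witmer. Sparsest cut on bounded treewidth graphs: algorithms and hardness results. In \emph{STOC}, 2013.
\bibitem[GVY96]{GVY96} N. Garg, V. Vazirani, and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 1996.
\bibitem[KKMO07]{KKMO07} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.}, 2007.
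\bibitem[KPRT97]{KPRT97} P. Klein, S. Plotkin, S. Rao, and \'E. Tardos. Approximation algorithms for Steiner and directed multicuts. \emph{J. Algorithms}, 1997.
\bibitem[KT02]{KT02} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships. \emph{J. ACM}, 2002.
\bibitem[KV15]{KV15} S. Khot and N. Vishnoi. The Unique Games Conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. \emph{J. ACM}, 2015.
\bibitem[LLSZ97]{LLSZ97} N. Linial, M. Luby, M. Saks, and D. Zuckerman. Efficient construction of a small hitting set for combinatorial rectangles in high dimension. \emph{Combinatorica}, 17(2):215--234, 1997.
\bibitem[LR10]{LR10} J. R. Lee and P. Raghavendra. Coarse differentiation and multi-flows in planar graphs. \emph{Discrete Comput. Geom.}, 2010.
\bibitem[LY94]{LY94} C. Lund and M. Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM}, 1994.
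\bibitem[MS25]{MS25} N. Mallek and K. Simonov. Optimal approximations for the requirement cut problem on sparse graph classes. arXiv:2505.21433, 2025.
\bibitem[MZ24]{MZ24} D. Minzer and K. Z. Zheng. Near optimal alphabet-soundness tradeoff PCPs. In \emph{STOC}, 2024. arXiv:2404.07441.
\bibitem[NR10]{NR10} V. Nagarajan and R. Ravi. Approximation algorithms for requirement cut on graphs. \emph{Algorithmica}, 2010.
\bibitem[OAI26a]{OAI26a} OpenAI. Constant-factor hardness of Min-UnCut. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[OAI26b]{OAI26b} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[PQ80]{PQ80} J.-C. Picard and M. Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Programming Study}, 1980.
\bibitem[R\"ac08]{Rac08} H. R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In \emph{STOC}, 2008.
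\bibitem[Raz98]{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
\bibitem[RS97]{RS97} R. Raz and S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In \emph{STOC}, 1997.
\bibitem[SS20]{SS20} R. Schwartz and Y. Sharoni. Approximating requirement cut via a configuration LP. In \emph{APPROX}, 2020.
\bibitem[Tre12]{Tre12} L. Trevisan. Max cut and the smallest eigenvalue. \emph{SIAM J. Comput.}, 2012.
\end{thebibliography}

\end{document}
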